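\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

\title[The Jordan property for closed Lorentz 4-manifolds]
{A short proof that isometry groups of closed Lorentz 4-manifolds are Jordan}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mundet i Riera: the finite groups of
isometries of a closed Lorentz $4$-manifold have abelian subgroups of bounded
index. As in the original proof, the task is to bound the self-intersection of
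the surfaces fixed by isometries. We do this by integrating an Euler form
supported on timelike planes, without using any topology or Lie structure on the
isometry group.
\end{abstract}

\maketitle

\section{Introduction}

The isometries of a closed Riemannian manifold form a compact Lie group. For
Lorentz metrics compactness is lost, and the number of connected components need
not be finite. This already happens for the quotient of Minkowski space by
$\ZZ^4$, on which all integral Lorentz matrices act. We refer to \cite{D,F} for
more examples and for results on the structure of these groups.

A group $G$ is called Jordan if, for some constant $C$, each finite subgroup of
$G$ contains an abelian subgroup of index at most $C$. The name comes from
Jordan's theorem that $\GL(n,\RR)$ has this property. Compact Lie groups are
linear, so they have it too, which settles the case of Riemannian isometry
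groups. On the other hand, Csik\'os, Pyber and Szab\'o \cite{CPS} discovered that
$\Diff(T^2\times S^2)$ is not Jordan. Since $T^2\times S^2$ carries Lorentz
metrics, the following theorem of Mundet i Riera \cite[Theorem 1.1]{M} cannot be
proved by topology alone.

\begin{theorem}
\label{thm:main}
If $(M,g)$ is a closed Lorentz manifold of dimension $4$, then $\Isom(M,g)$ is a
Jordan group.
\end{theorem}

In general the constant has to depend on $g$ \cite[Theorem 1.2]{M}. The
corresponding question in higher dimensions is listed as open in the survey
\cite{M2}.

The aim of this note is to simplify the proof of Theorem \ref{thm:main}. We start,
as \cite{M} does, from a criterion of Mundet i Riera and S\'aez-Calvo for groups
of diffeomorphisms. We write $M^\phi$ for the fixed point set of $\phi$, and
$\Sigma\cdot\Sigma$ for the self-intersection number of a closed, connected and
orientable surface $\Sigma$ embedded in an oriented $4$-manifold.

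\begin{theorem}[{\cite[Theorem 1.4]{MS}}]
\label{thm:criterion}
Let $M$ be a closed, connected and oriented smooth $4$-manifold and suppose that
$G\leq\Diff(M)$ is not Jordan. Then there are elements $\phi_i\in G$ of finite
order, and connected components $\Sigma_i$ of $M^{\phi_i}$ which are embedded
tori, such that $\Sigma_i\cdot\Sigma_i\to\infty$.
\end{theorem}

This criterion involves no metric, and its proof relies on the classification of
finite simple groups. It is the only result we quote beyond textbook differential
geometry, and it plays here exactly the same role as in \cite{M}. What we replace
is the argument of \cite{M} itself, which bounds $|\Sigma\cdot\Sigma|$ for the
surfaces fixed by periodic isometries.

That argument has three stages. A convergence lemma for isometries shows that the
relevant periodic elements lie in a compact subset of the Lie group $\Isom(M,g)$.
These elements are then conjugated into finitely many compact subgroups, using the
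theory of maximal compact subgroups of disconnected Lie groups. Finally, an
induction based on the slice theorem shows that each of these subgroups has
finitely many orbits of fixed submanifolds.

None of the three stages is needed. We write $\Sigma\cdot\Sigma$ as an integral to
which only the points with $T_x\Sigma$ in a fixed compact set of timelike planes
contribute. Around such a point the fixed set is a single geodesic disc of
definite size, so a bounded number of discs accounts for the whole integral. The
resulting bound holds for all isometries, periodic or not.

One idea is taken from \cite[Lemmas 3.2 and 3.4]{M}: if $\Sigma\cdot\Sigma\neq 0$
then $\Sigma$ is somewhere tangent to a given timelike line field, and at such a
point the derivative of the isometry is bounded. In \cite{M} one of these points
is used to gain compactness in the group, whereas we localize the integral near
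all of them. The tools are classical. Concentrating an Euler form near the zeros
of a section goes back to Chern \cite{C}, computing a normal Euler number from the
Gauss map to Chern and Spanier \cite{CS}, and the description of fixed sets in
normal coordinates is that of Kobayashi \cite{K}.

The Euler form is constructed in Section \ref{s:euler}. In Section
\ref{s:fixed} we bound the self-intersections and deduce Theorem \ref{thm:main}.

\section{Euler forms and timelike planes}
\label{s:euler}

Let $(M,g)$ be a closed oriented Lorentz $4$-manifold, with signature
$(-,+,+,+)$. Fix an auxiliary Riemannian metric on $M$, with norm $|\cdot|$. With
respect to it $g$ has exactly one negative eigenvalue at each point. The
corresponding eigenlines form a smooth line subbundle $L\subset TM$ on which $g$
is negative definite.

Let $\Gr$ be the compact manifold of all oriented $2$-planes $P\subset T_xM$,
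$x\in M$. A plane $P$ is \emph{timelike} if it contains a vector $v$ with
$g(v,v)<0$. This is an open condition. It implies that $T_xM=P\oplus P^\perp$,
where $P^\perp$ is the $g$-orthogonal of $P$, and that $g$ is positive definite on
$P^\perp$. An oriented embedded surface $S\subset M$, possibly with boundary, has a
Gauss map $\tau_S:S\to\Gr$, $x\mapsto T_xS$.

\begin{lemma}
\label{lemma:euler}
There exist a compact set $K\subset\Gr$ of timelike planes and a $2$-form $\omega$
on $\Gr$, vanishing outside $K$, such that
$$\Sigma\cdot\Sigma=\int_\Sigma\tau_\Sigma^*\omega$$
for every closed, connected and oriented embedded surface $\Sigma\subset M$.
\end{lemma}

\begin{proof}
Let $Q\to\Gr$ be the oriented rank $2$ bundle whose fiber over $P\subset T_xM$ is
$T_xM/P$, and give it a Euclidean metric. The pullback $\tau_\Sigma^*Q$ is the
normal bundle of $\Sigma$, whose Euler number is $\Sigma\cdot\Sigma$. By the
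Chern--Weil formula \cite[Appendix C]{MiSt}, the equality in the statement
therefore holds if $\omega$ is the Euler form of any metric connection on $Q$,
that is, its curvature divided by $2\pi$. So it is enough to find a metric
connection which is flat outside a compact set of timelike planes.

The planes $P\subset T_xM$ that contain $L_x$ form a compact set $Z\subset\Gr$,
and all of them are timelike. Over $\Gr\setminus Z$ the image of $L$ is a line
subbundle of $Q$. The positive orthonormal frames of $Q$ whose first vector lies
in this line are locally unique up to an overall sign. Declaring them parallel
defines a flat metric connection $\nabla^0$ over $\Gr\setminus Z$.

Take any metric connection $\nabla^1$ on $Q$, and a smooth function
$\beta:\Gr\to[0,1]$ which equals $1$ near $Z$ and whose support $K$ consists of
timelike planes. Then $\beta\nabla^1+(1-\beta)\nabla^0$ is a metric connection
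defined on all of $\Gr$, and it is flat outside $K$.
\end{proof}

\section{Self-intersection of surfaces fixed by isometries}
\label{s:fixed}

We first reduce Theorem \ref{thm:main} to connected oriented manifolds.
Isometries lift canonically to the orientation double cover, and this embeds
$\Isom(M,g)$ in the isometry group of an oriented manifold. So we may assume that
$M$ is oriented. Let $M_1,\dots,M_k$ be its components, and suppose that the
theorem holds for $M_j$ with constant $C_j$. A finite group
$\Gamma\leq\Isom(M,g)$ has a subgroup $\Gamma'$ of index at most $k!$ preserving
each $M_j$. The image of $\Gamma'$ in $\Isom(M_j,g)$ has an abelian subgroup of
index at most $C_j$. The intersection of the preimages of these $k$ subgroups is
abelian, and its index in $\Gamma$ is at most $k!\,C_1\cdots C_k$.

From now on $M$ is connected and oriented, and $K$ and $\omega$ are given by Lemma
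\ref{lemma:euler}. Let $\exp$ be the exponential map of $g$. By the inverse
function theorem and the compactness of $M$, there is some $R>0$ such that
$$E(x,v)=(x,\exp_xv)$$
is a diffeomorphism from $\{(x,v)\in TM:|v|<R\}$ onto an open neighborhood of the
diagonal in $M\times M$. An isometry $\phi$ fixing $x$ satisfies
$\phi(\exp_xv)=\exp_x(d\phi_xv)$. Consequently,
\begin{equation}
\label{eq:linear}
\text{if $|v|<R$ and $|d\phi_xv|<R$, then}\quad
\exp_xv\in M^\phi\iff d\phi_xv=v.
\end{equation}
In particular, each component of $M^\phi$ is a closed submanifold whose tangent
space at $x$ is $\Ker(d\phi_x-\id)$. The neighborhood of $x$ described by
(\ref{eq:linear}) shrinks when $d\phi_x$ is large. The next lemma says that its
size is uniform when the tangent space belongs to $K$.

\begin{lemma}
\label{lemma:disc}
There is a number $r\in(0,R)$ with the following property. If $\phi\in\Isom(M,g)$
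fixes $x$ and $\Ker(d\phi_x-\id)$ is a plane $P\in K$, then for every $v\in T_xM$
with $|v|\leq r$ we have $\exp_xv\in M^\phi$ if and only if $v\in P$.
\end{lemma}

\begin{proof}
For a timelike plane $P\subset T_xM$, define a Euclidean norm on $T_xM$ by
$$\|u+w\|_P^2=|u|^2+g(w,w),\qquad u\in P,\quad w\in P^\perp.$$
This norm depends continuously on $P$. Since $K$ is compact, there is some
$\lambda\geq 1$ such that $\lambda^{-1}|v|\leq\|v\|_P\leq\lambda|v|$ for all
$P\in K$ and all $v$. For $\phi$ as in the statement, $d\phi_x$ is the identity on
$P$ and restricts to a $g$-isometry of $P^\perp$, so it preserves $\|\cdot\|_P$.
Hence $|d\phi_xv|\leq\lambda^2|v|$, and by (\ref{eq:linear}) we may take
$r=R/(2\lambda^2)$.
\end{proof}

Theorem \ref{thm:main} will be a consequence of the following bound. For
isometries of finite order greater than $2$ it is \cite[Theorem 3.3]{M}.

\begin{theorem}
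\label{thm:bound}
There is a constant $C$, depending only on $(M,g)$, such that
$|\Sigma\cdot\Sigma|\leq C$ whenever $\Sigma$ is an orientable surface which is a
connected component of $M^\phi$ for some $\phi\in\Isom(M,g)$.
\end{theorem}

\begin{proof}
We begin by choosing two constants that do not involve $\phi$. For a plane
$P\subset T_xM$ in $K$, consider the embedded disc
$$D_P=\{\exp_xv: v\in P,\ |v|\leq r\},$$
oriented by $P$. Parametrize it by $(s,t)\mapsto\exp_x(se_1+te_2)$, where
$s^2+t^2\leq r^2$ and $(e_1,e_2)$ is a positive basis of $P$, orthonormal for the
auxiliary metric. Then $\tau_{D_P}^*\omega=f(e_1,e_2,s,t)\,ds\wedge dt$, where $f$
is a continuous function of all its arguments, and these range over a compact
set. So there is a constant $A$ such that
\begin{equation}
\label{eq:A}
\int_{D_P}|\tau_{D_P}^*\omega|\leq A\qquad\text{for all }P\in K.
\end{equation}
Next, $E(\{|v|<r\})$ is an open neighborhood of the diagonal, so we can cover $M$
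by finitely many open sets $U_1,\dots,U_m$ such that each $U_j\times U_j$ is
contained in it. In other words,
\begin{equation}
\label{eq:cover}
U_j\subset\{\exp_xv:|v|<r\}\qquad\text{for all }x\in U_j.
\end{equation}

Now let $\phi$ and $\Sigma$ be as in the statement, and orient $\Sigma$. The form
$\tau_\Sigma^*\omega$ vanishes outside $W=\tau_\Sigma^{-1}(K)$. Let $J$ be the set
of indices $j$ for which $U_j$ meets $W$. For each $j\in J$ pick a point
$x_j\in W\cap U_j$, and let $D_j$ be the disc associated with the plane
$T_{x_j}\Sigma\in K$. By (\ref{eq:cover}) and Lemma \ref{lemma:disc},
$$M^\phi\cap U_j\subset D_j\subset M^\phi.$$
The first inclusion shows that the discs $D_j$ cover $W$. The second shows that
$D_j\subset\Sigma$, because $D_j$ is connected and contains $x_j$. The
orientations of $D_j$ and $\Sigma$ agree at $x_j$, hence on all of $D_j$, so
$\tau_\Sigma$ restricts to $\tau_{D_j}$. Lemma \ref{lemma:euler} and (\ref{eq:A})
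now give
$$|\Sigma\cdot\Sigma|\leq\int_W|\tau_\Sigma^*\omega|
\leq\sum_{j\in J}\int_{D_j}|\tau_{D_j}^*\omega|\leq mA.$$
Thus $C=mA$ has the required property.
\end{proof}

If $\Isom(M,g)$ were not Jordan, Theorem \ref{thm:criterion} would provide
isometries whose fixed point sets have, among their components, tori of
arbitrarily large self-intersection. Theorem \ref{thm:bound} rules this out, and
Theorem \ref{thm:main} is proved.

\end{document}
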